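\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Rep}{\mathrm{Rep}}\newcommand{\FP}{\mathrm{FPdim}}
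\newcommand{\Vect}{\mathrm{Vec}}\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\SL}{\mathrm{SL}}

\title{Braided fusion in corank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Schopieray showed that a braided fusion category with a fusion subcategory missing one simple object is an equivariantization of one of finitely many categories. We solve the corresponding problem for premodular categories with an arbitrary fusion subcategory missing two simple objects. The answer consists of a finite list and a family of metaplectic type, and every category in it occurs. When the subcategory is the symmetric center, there are exactly $26$ possibilities if the center is Tannakian and, unexpectedly, infinitely many if it is not. We also prove a sharp bound on the primes dividing the index of a subcategory missing any number of simple objects.
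\end{abstract}

\tableofcontents

\section{Introduction}

The finite groups studied by S.\ Gagola in \cite{Gag} are those for which all irreducible representations but one factor through a common proper quotient. The same condition makes sense for a fusion subcategory $\cD$ of any fusion category $\cC$: the \emph{corank} $\mathrm{rank}(\cC)-\mathrm{rank}(\cD)$ should be $1$. Such categories were introduced in \cite{DCW} and named \emph{near-integral} by J.\ Dong and A.\ Schopieray \cite{DS}. They include all near-group categories and are far from classified; see \cite{DPW} for recent work.

A braiding changes the picture. Every braided fusion category is canonically an equivariantization of one whose symmetric center is $\Vect$ or $\sVec$, which we call its \emph{reduction}. The main structural result of \cite[Section 4.2]{DS}, extending \cite{Sie,Th}, shows that braided near-integral categories have finitely many reductions, all of dimension at most $4$. To classify premodular categories of rank $6$, the same authors needed part of the corank $2$ case. They treated a Tannakian subcategory under the assumption that the symmetric center mixes the two remaining simple objects, and handled the other possibilities in rank $6$ only \cite[Section 5.3.2]{DS}.

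Here we determine exactly which categories are reductions of premodular categories with a fusion subcategory of corank $2$ (Theorem \ref{thm:main}). Nothing is assumed about the rank, the subcategory or its action. The reductions are certain products of two categories from the corank $1$ list, four sporadic types, and the categories of metaplectic type. The last are obtained by gauging inversion on a pointed category. There are two for each nondegenerate pointed category and eight for each slightly degenerate one (Proposition \ref{prop:count}).

The motivating case in \cite{DS} is that of almost symmetric braidings, where $\cD$ is the symmetric center. Theorem \ref{thm:center} gives the exact list of reductions in this case too. If the center is Tannakian there are $26$. Otherwise, besides finitely many small categories, $\sVec\boxtimes\cZ(\Vect_{C_2})^{\boxtimes n}$ occurs for every $n\geq1$. Thus the finiteness found in \cite{DS} ends at corank $1$. In particular, rank-finiteness for modular categories \cite{BNRW} has no general analogue in which one counts only the simple objects outside the symmetric center.

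A weaker finiteness holds in every corank $k$. If $\cC$ is pseudounitary and $\cD$ contains the symmetric center, then the primes dividing the norm of $\FP(\cC)/\FP(\cD)$ are at most $2k+3$. This is attained whenever $2k+3$ is prime (Theorem \ref{thm:primes}).

Our use of Gauss sums follows \cite{DS}. Section \ref{sec:orbits} is close to Schopieray's work on fixed-point-free automorphisms \cite{Sch1} and on modular categories with at most three twists \cite{Sch2}. The latter classification contains infinite families, which a condition on orbit sizes excludes in our setting. Metaplectic categories were described as gaugings in \cite{ACRW}. For an arbitrary metric group, gaugings of inversion were constructed by C.\ Galindo, S.\ Lentner and S.\ M\"oller \cite{GLM1,GLM2}, who also obtain them from Tambara-Yamagami categories. What Section \ref{sec:meta} adds is a characterization by twists, valid in the slightly degenerate case as well. Figure \ref{fig:notation} fixes our notation.

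\begin{figure}[H]
\centering
\begin{tabular}{|c|l|}
\hline Notation & Description\\\hline\hline
$\cC(V,q)$ & pointed category of a quadratic form $q$ on $V$;\\
 & $q$ is nondegenerate when $V$ is written $C_3$ or $C_5$\\\hline
$\cC(A_1,\ell,q)_\ad$ & adjoint part of the $\mathfrak{sl}_2$ category, $q^2$ of order $\ell$\\\hline
$\cS_k$, $1\leq k\leq16$ & nondegenerate categories of dimension $4$ containing $\sVec$\\\hline
$\cP_n$ & $\sVec\boxtimes\cZ(\Vect_{C_2})^{\boxtimes n}$\\\hline
$\mathfrak{L}$ & the list consisting of $\Vect$, $\sVec$, the modular\\
 & categories of rank $2$, the $\cC(C_3,q)$ and the $\cS_k$\\\hline
\end{tabular}
\caption{Recurring braided fusion categories}\label{fig:notation}
\end{figure}

\section{Preliminaries}

We work over $\mathbb{C}$ and use \cite{EGNO,DGNO} as general references. Equivalences are braided. We write $\cO(\cC)$ for the set of isomorphism classes of simple objects, and $d_X,\theta_X$ for dimensions and twists. A weakly integral fusion category has a canonical spherical structure with $d_X=\FP(X)$, which all autoequivalences preserve.

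\subsection{Braided fusion categories}\label{ssec:braid}

The centralizer of $\cD\subset\cC$ is denoted $\cD'$, and objects of $\cC'$ are \emph{transparent}. By \cite[Section 3]{DGNO},
\begin{equation}\label{eq:cent}
\cD''=\cD\vee\cC',\qquad\FP(\cD)\FP(\cD')=\FP(\cC)\FP(\cD\cap\cC'),
\end{equation}
and $\cC\simeq\cD\boxtimes\cD'$ if $\cD$ is nondegenerate. We call $\cC$ \emph{reduced} if $\cC'$ is $\Vect$ or $\sVec$, and \emph{slightly degenerate} in the second case. A \emph{boson} is an invertible object generating $\Rep(C_2)$, and a \emph{fermion} is one generating $\sVec$.

Two invariants are defined without a spherical structure and are preserved by braided equivalences. The first is the normalized $S$-matrix $s$, with entries $S_{X,Y}/d_Xd_Y$ in the spherical case. It is invertible when $\cC'=\Vect$ \cite[Proposition 3.7]{DGNO}. The second is the trace $t(X)\neq0$ of the Drinfeld morphism $X\to X^{**}$ of a simple object, equal to $d_X/\theta_X$ in the spherical case. It is multiplicative on Deligne products. If $\gamma$ is a boson or fermion, then $t(\gamma X)=\pm t(X)$ by \cite[Section 8.9]{EGNO}, and
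\begin{equation}\label{eq:t}
t(\gamma X)=-t(X)\iff\begin{cases}\gamma\text{ is a fermion centralizing }X,\text{ or}\\\gamma\text{ is a boson not centralizing }X.\end{cases}
\end{equation}

We use the following results in small rank, collected in \cite[Section 5.1]{DS}. A reduced category of rank $2$ is $\sVec$ or one of six modular categories \cite{O2}. There are sixteen modular categories of rank $3$ up to braided equivalence: the $\cC(C_3,q)$, the Ising categories and the $\cC(A_1,7,q)_\ad$ \cite{O3}. A pseudounitary slightly degenerate category of rank $4$ is either a product of $\sVec$ and a modular category of rank $2$, or is $\cC(A_1,8,q)_\ad$ \cite{Br,DS}. The latter has simple objects $\one,f,X,fX$ with $X^2=\one+X+fX$.

We also use the Cauchy theorem \cite[Theorem 3.9]{BNRW}: in a modular category, the order of the $T$-matrix and the norm of the global dimension have the same prime divisors.

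\subsection{The reduction}

Let $\cC$ be premodular and let $\cE=\Rep(G)$ be the maximal Tannakian subcategory of $\cC'$. The \emph{reduction} of $\cC$ is the de-equivariantization $\cM=\cC_G$. It is reduced, $G$ acts on it by braided autoequivalences, and $\cC\simeq\cM^G$ \cite[Section 4.2]{DGNO}. The simple objects of $\cC$ over the orbit of $X\in\cO(\cM)$ correspond to the simple modules of a twisted group algebra of the stabilizer $G_X$.

\begin{example}\label{ex:one}
Each member of $\mathfrak{L}$ is the reduction of a premodular category with a subcategory of corank $1$. For $\Vect$ take $\Rep(C_2)$, and for a category of rank $2$ take the category itself. For $\cC(C_3,q)$ take its equivariantization by inversion.

For the $\cS_k$, define the \emph{graded product} of $C_2$-graded categories $\cA$ and $\cB$ to be $(\cA_0\boxtimes\cB_0)\oplus(\cA_1\boxtimes\cB_1)$. The graded product of $k$ copies of a fixed Ising category has one odd simple object, of twist $\zeta^k$ with $\zeta$ of order $16$. Its reduction $\cS_k$ is nondegenerate of dimension $4$ and contains $\sVec$. This gives all sixteen such categories, eight pointed and eight Ising \cite[Appendices A and B]{DGNO}. In $\cS_8$ the three nontrivial simple objects are fermions.
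\end{example}

\begin{lemma}\label{lem:orbits}
Let $\cD\subset\cC$ have corank $2$.
\begin{enumerate}
\item If $\cE\not\subset\cD$, then $G$ has at most two orbits on $\cO(\cM)$.
\item If $\cE\subset\cD$, then $\cN=\cD_G$ is a $G$-stable subcategory of $\cM$ with one or two orbits of simple objects outside it. If there are two, then the product of their sizes is a square and $\cM$ has a $G$-invariant spherical structure.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho\in\cO(\cC)$ and $V\in\cO(\cE)$, the summands of $V\otimes\rho$ lie over the same orbit as $\rho$. If all simple objects over that orbit are in $\cD$, so is $V\subset V\otimes\rho\otimes\rho^*$. Hence in (1) each orbit carries a simple object outside $\cD$.

In (2), the simple objects outside $\cD$ are exactly those over the orbits outside $\cN$. If there are two such orbits, each carries a single simple object $\rho$. The twisted group algebras are then simple, so both stabilizers have square order. Moreover $V\otimes\rho$ is a multiple of $\rho$, so $\theta_V=1$ for all $V\in\cO(\cE)$. This is the condition for the spherical structure to descend to $\cM$.
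\end{proof}

\begin{lemma}\label{lem:flux}
Let $\cD\subset\cC$ have corank $k$. Let $\Rep(\Gamma)\subset\cD\cap\cD'$ be a Tannakian subcategory containing $\cE$, and put $A=\ker(\Gamma\to G)$. The twist acts on $\Rep(\Gamma)$ by a central element $z$ with $z^2=1$, and $az$ has order at most $k$ for every $a\in A\setminus\{1\}$.
\end{lemma}

\begin{proof}
On a symmetric category the twist is a tensor automorphism of the identity, and $\theta_V=\theta_{V^*}$. This gives $z$. The de-equivariantization $\cC_\Gamma$ is $\Gamma$-graded by the double braiding with $\Rep(\Gamma)$, and the support of the grading is $A$ because $\Rep(\Gamma)\cap\cC'=\cE$ \cite[Section 4.4]{DGNO}. So there is $\rho\in\cO(\cC)$ such that, for every irreducible $V$, each eigenvalue of $a$ on $V$ is an eigenvalue of the double braiding on $V\otimes\rho$. The latter have the form $\theta_{\rho'}/\theta_V\theta_\rho$ with $\rho'\subset V\otimes\rho$. As $a\neq1$, the object $\rho$ lies outside $\cD$, and hence so does $\rho'$. Thus $az$ has at most $k$ eigenvalues on the regular representation.
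\end{proof}

\section{Actions with few orbits}\label{sec:orbits}

In this section a finite group $G$ acts by braided autoequivalences on a reduced category $\cM$. Orbits are taken in $\cO(\cM)$.

\subsection{Two orbits}

\begin{lemma}\label{lem:ring}
A fusion ring whose automorphism group is transitive on the nontrivial basis elements is pointed or has rank $2$.
\end{lemma}

\begin{proof}
Let $R$ be the sum of the $m$ nontrivial basis elements, and $d$ their common Frobenius-Perron dimension. By invariance $R^2=m+\kappa R$ with $\kappa\in\Z$, so $d(md-\kappa)=1$. If the algebraic integer $d$ is rational, then $d=1$. Otherwise its minimal polynomial has constant term $-1/m$, so $m=1$.
\end{proof}

\begin{proposition}\label{prop:two}
If there are two orbits, then $\cM$ has rank $2$ or is $\cC(C_3,q)$ or $\cS_8$.
\end{proposition}

\begin{proof}
Suppose the rank is $m+1\geq3$. Then $\cM$ is pointed by Lemma \ref{lem:ring}, and nondegenerate since a transparent fermion would be fixed by $G$. The nontrivial simple objects share a twist $\theta$. The Gauss sum identity $|1+m\theta|^2=1+m$ gives $m=1-\theta-\theta^{-1}$. So $m=2$, or $m=3$ and $\theta=-1$.
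\end{proof}

\subsection{Three orbits}

\begin{proposition}\label{prop:three}
Let $\cM$ be modular, with $G$-invariant spherical structure and three orbits $\{\one\},O_1,O_2$. If $|O_1||O_2|$ is a square, then $\cM$ has rank $3$ or is $\cC(C_5,q)$ or $\cC(C_3,q)^{\boxtimes2}$.
\end{proposition}

\begin{proof}
Write $m_i=|O_i|$ and $D=\dim(\cM)$, and let $d_i,\theta_i$ be the dimension and twist on $O_i$.

\emph{The integral case.} Use the canonical spherical structure. The integers $w_i=m_id_i^2$ have square product and satisfy
\begin{equation}\label{eq:gauss}
|1+w_1\theta_1+w_2\theta_2|^2=1+w_1+w_2=D.
\end{equation}
Suppose $\theta_2\neq-\theta_1$. The mean of the Galois conjugates of a root of unity other than $-1$ is at least $-1/2$. Averaging (\ref{eq:gauss}) over the Galois group therefore gives
\[w_1^2-w_1w_2+w_2^2\leq3(w_1+w_2).\]
In particular $w_1+w_2\leq12$, and the solutions with square product are $w_1=w_2\leq6$ and $\{w_1,w_2\}=\{1,4\}$. So $D\in\{3,5,6,7,9,11,13\}$. Each $d_i^2$ is a proper divisor of $D$ \cite[Proposition 8.14.6]{EGNO}, so $\cM$ is pointed. The group $C_6$ has elements of four orders, and for $C_9$ the orbits would have sizes $2$ and $6$. The isometries of $C_p$ are $\pm1$, which forces $p\leq5$. The hyperbolic form on $C_3^2$ takes three values on nonzero elements. Only the stated categories remain.

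Suppose $\theta_2=-\theta_1$. With $\delta=w_1-w_2$ and $c=\theta_1+\theta_1^{-1}$, we get $D=1+c\delta+\delta^2$. Since $D\geq3$, we have $\delta\neq0$ and $c\in\{0,\pm1,\pm2\}$. If $c=\pm1$, then $D$ is odd and $T$ has even order. If $c=0$, then $T$ has order $4$ and $D=1+\delta^2$ is not a power of $2$. Both contradict the Cauchy theorem. If $c=\pm2$, all twists are $\pm1$, so $\cM$ is given by a nondegenerate quadratic form on $\F_2^{2n}$ \cite{WW}. The orbits are the sets of nonzero singular vectors and of nonsingular vectors. For some sign $\epsilon$,
\[m_1m_2=(2^n-\epsilon)^2\,2^{n-1}(2^{n-1}+\epsilon).\]
This is impossible, as a product of two consecutive integers is never a nonzero square.

\emph{The nonintegral case.} The characters of the Grothendieck ring are $\varphi_Y(Z)=S_{Z,Y}/d_Y$, and $Y\mapsto\varphi_Y$ is $G$-equivariant. They are orthogonal, and $\varphi_Y$ has squared norm $D/d_Y^2$. All Galois conjugates of $\FP$ are $G$-invariant, so we may assume $O_1=\{X\}$. Then $m=m_2$ is a square, and we must exclude $m\geq4$.

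In that case $\{\varphi_\one,\varphi_X\}$ is the Galois orbit of $\FP$. Let $\sigma$ be a Galois automorphism exchanging these two characters. Then $\sigma(D)=D/d_1^2$, so $d_1$ is a unit.

Let $W$ be the span of the differences of elements of $O_2$. It is the unique $G$-stable complement of the $G$-invariant vectors, so $S$ and $T$ preserve it. As $T$ is scalar on $W$ and $(ST)^3$ is proportional to $S^2$, the matrix $S$ is scalar on $W$. Since $S$ is symmetric, there are constants $a,b$ and $r\neq0$ with
\[\varphi_Y(X)=a,\qquad\varphi_Y(Z)=b+r\delta_{Y,Z}\qquad(Y,Z\in O_2).\]
The Galois group permutes these characters. It fixes each of them, because $m\geq3$ and $Y$ is the unique point of $O_2$ where $\varphi_Y$ takes its exceptional value. Hence $a,b,r\in\Z$. Orthogonality of two of them gives
\[1+a^2+b(mb+2r)=0,\qquad\text{and so}\qquad D=r^2d_2^2.\]
Applying $\sigma$ to the second equation and using $\sigma(d_2)=\varphi_X(Y)=ad_2/d_1$, we find $a^2=1$. Thus $b(mb+2r)=-2$. It follows that $b=\pm1$, that $m$ is even, and that $r=-b(m+2)/2$. Orthogonality of $\varphi_Y$ and $\varphi_\one$, and the formula for $D$, now give
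\[(1+ad_1)^2=\tfrac14(m-2)^2d_2^2,\qquad1+d_1^2=\tfrac14(m^2+4)d_2^2.\]
Subtracting, $ad_1=-(m/2)d_2^2$. So the integer $m/2\geq2$ divides a unit, a contradiction.
\end{proof}

\subsection{The slightly degenerate case}

By (\ref{eq:t}), tensoring with a transparent fermion $f$ fixes no orbit. So the number of orbits is even.

\begin{proposition}\label{prop:four}
Let $\cM$ be spherical and slightly degenerate with four orbits. Then $\cM$ is $\cC(A_1,8,q)_\ad$, or $\cP_n$ with $n\geq1$, or $\sVec\boxtimes\cM_1$ where $\cM_1$ is $\cC(C_3,q)$ or modular of rank $2$.
\end{proposition}

\begin{proof}
Setting $f=1$ in the Grothendieck ring gives a fusion ring to which Lemma \ref{lem:ring} applies. So $\cM$ is pointed or has rank $4$.

If $\cM=\cC(V,q)$, then $\cM\simeq\sVec\boxtimes\cM_1$ with $\cM_1$ nondegenerate \cite[Proposition 2.6]{ENO11}. By transitivity $V/\langle f\rangle$ is an elementary abelian $p$-group. If $p$ is odd, then $\cM_1$ is $G$-stable and Proposition \ref{prop:two} applies. If $p=2$, then $q^2$ is a character of $V/\langle f\rangle$ which is constant on the nonzero elements. So $\cM_1$ has rank $2$, or $q^2=1$. In the latter case $\cM\simeq\cP_n$ by the classification of quadratic forms over $\F_2$.

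Otherwise $\cO(\cM)=\{\one,f,X,fX\}$ and $XX^*=\one+aX+bfX$ with $n=a+b\geq1$. Then $d=\FP(X)$ satisfies $d^2=1+nd$, while $d_X^2=1+ld_X$ with $l=a\pm b$. The ratio
\[\dim(\cM)/\FP(\cM)=(1+d_X^2)/(1+d^2)\]
is an algebraic integer \cite[Proposition 8.22]{ENO}. The geometric mean of its conjugates is $\sqrt{(l^2+4)/(n^2+4)}$, so $|l|=n$. Hence $\cM$ is Galois conjugate to a pseudounitary category, and the rank $4$ classification in Section \ref{ssec:braid} applies.
\end{proof}

\section{Categories of metaplectic type}\label{sec:meta}

All categories in this section are weakly integral and carry their canonical spherical structures.

\begin{definition}
A \emph{metaplectic pair} $(\cM,b)$ is a weakly integral reduced category with a boson $b$, such that $\theta^2$ is constant on the simple objects not centralizing $b$. We then say $\cM$ is of \emph{metaplectic type}. We write $\cM_+$ for the centralizer of $b$, and $\cM_0$ for the de-equivariantization of $\cM_+$ by $\langle b\rangle=\Rep(C_2)$.
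\end{definition}

\subsection{Characterization}

For a premodular category $\cA$ and $X\in\cO(\cA)$, let $e$ be the projection of $X\otimes X$ onto its largest transparent subobject. Then
\begin{equation}\label{eq:bantay}
\beta_\cA(X):=\frac1{\dim(\cA)}\sum_{Y,Z\in\cO(\cA)}N_{X,Y}^Zd_Yd_Z\frac{\theta_Z^2}{\theta_Y^2}=\theta_X\,\mathrm{tr}(c_{X,X}\,e).
\end{equation}
This is Bantay's indicator formula \cite{Ban}, extended to premodular categories by Bruillard \cite{Br}. We recall the reason. The sum over $Z$ is $d_Y\theta_X^2\mathrm{tr}((c_{Y,X}c_{X,Y})^2)$, an invariant of the $(2,4)$ torus link. That link is the closure of $c_{X,X}$ with a $Y$-loop around both strands, at the cost of a framing factor $\theta_X^{-1}$. Summing the loops with weights $d_Y$ gives $\dim(\cA)e$.

For $X\in\cO(\cM_+)$ and $\gamma\in\{\one,b\}$, put $\epsilon_\gamma(X)=0$ if $\gamma$ is not a summand of $X\otimes X$. Otherwise let $\epsilon_\gamma(X)$ be the scalar by which $\theta_Xc_{X,X}$ acts on that summand. It is $\pm1$ by the balancing axiom.

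\begin{proposition}\label{prop:pointed}
For a metaplectic pair,
\begin{equation}\label{eq:eps}
\epsilon_\one(X)-\epsilon_b(X)=d_X\qquad\text{for all }X\in\cO(\cM_+).
\end{equation}
The category $\cM_0$ is pointed and reduced, and $C_2$ acts on it by inversion.
\end{proposition}

\begin{proof}
By (\ref{eq:cent}), $\cM_+$ has half the dimension of $\cM$ and has symmetric center $\langle b\rangle\vee\cM'$. Hence $\cM_0$ is reduced. A fermion centralizing $X$ is not a summand of $X\otimes X$, by (\ref{eq:t}) and $\theta_{X^*}=\theta_X$. So (\ref{eq:bantay}) gives $\beta_\cM(X)=\epsilon_\one(X)$ and $\beta_{\cM_+}(X)=\epsilon_\one(X)+\epsilon_b(X)$. The terms of $\beta_\cM(X)$ with $Y\notin\cM_+$ have $\theta_Z^2=\theta_Y^2$. Therefore
\[2\beta_\cM(X)-\beta_{\cM_+}(X)=\frac2{\dim(\cM)}\sum_{Y\notin\cM_+}d_Xd_Y^2=d_X,\]
which is (\ref{eq:eps}). In particular $d_X\in\{1,2\}$.

Let $a$ generate $C_2$. If $d_X=1$, then $X^2\in\{\one,b\}$, so the image $x\in\cM_0$ of $X$ satisfies $a(x)=x=x^{-1}$. If $d_X=2$, then $\epsilon_\one(X)=-\epsilon_b(X)=1$, so $X\cong X^*\cong bX$. The image of $X$ is then $x\oplus a(x)$ with $x\neq a(x)$ invertible, and $x^{-1}\in\{x,a(x)\}$. If $x^{-1}=x$, computing in $\cM_0$ gives $\epsilon_\one(X)+\epsilon_b(X)=2\theta_x^2\neq0$. So $x^{-1}=a(x)$.
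\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:count}
Let $\cC(V,q)$ be reduced. Up to equivalence there are exactly $2$ metaplectic pairs with $\cM_0\simeq\cC(V,q)$ if $q$ is nondegenerate, and exactly $8$ otherwise. They are distinguished by the constant $\theta^2$. In each case $\cM$ is the reduction of a premodular category with a fusion subcategory of corank $2$.
\end{proposition}

\begin{proof}
Write $\cC(V,q)$ as $\cM_1$ or $\sVec\boxtimes\cM_1$, with $\cM_1$ nondegenerate.

\emph{Upper bound.} The pair is the equivariantization of a faithfully graded braided $C_2$-crossed extension of $\cM_0$. By \cite[Theorem 7.12]{ENO10}, this extension is specified by three successive choices: an element of $\mathrm{Pic}(\cM_0)$, a point of a torsor over $H^2(C_2,V)$, and a point of a torsor over $H^3(C_2,\mathbb{C}^\times)\cong C_2$.

The first choice must induce inversion on $V$. By \cite{DN}, $\mathrm{Pic}(\cM_0)$ is the group of braided autoequivalences of $\cZ(\cM_0)$ which are trivial on $\cM_0$, and the induced autoequivalence is the restriction to $\cM_0^{\mathrm{rev}}$. Here $\cZ(\cM_0)$ is pointed, so its autoequivalences are isometries. Thus the first choice is unique if $\cM_0=\cM_1$. Otherwise it is unique up to an isometry of $\cZ(\sVec)$, of which there are two.

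We have $H^2(C_2,V)=\{v\in V:v^2=1\}$. Changing the second choice by $v$ multiplies the isomorphism $a^2\cong\mathrm{id}_{\cM_0}$ by the character $\lambda$ given by double braiding with $v$. If $\lambda(x)=-1$, the new equivariant objects $X$ over the orbit of $x$ are the old ones with their equivariant structure multiplied by $i$. The structure on $X\otimes X$ changes sign, so $\epsilon_\one(X)$ and $\epsilon_b(X)$ are exchanged. Then (\ref{eq:eps}) cannot hold for both choices. So the second choice is unique up to a transparent $v$. This gives at most $1\cdot1\cdot2$ or $2\cdot2\cdot2$ pairs, respectively.

\emph{Construction.} Realize the metric group of $\cM_1$ as $\Lambda^*/\Lambda$ for an even lattice $\Lambda$ \cite{Nik}. On $W=\Lambda^*/2\Lambda$, the symmetric bicharacter $\chi(x,y)=e^{\pi i\langle x,y\rangle}$ is nondegenerate, and the quadratic form $\chi(x,x)$ is pulled back from $\Lambda^*/\Lambda$. By \cite[Section 4]{Gal}, a Tambara-Yamagami category $\mathcal{T}$ for $(W,\chi)$ has a braided $C_2$-crossed structure whose trivial component is $\Vect_W$ with braiding $\chi$.

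A $C_2$-graded braided category is braided $C_2$-crossed with the trivial action, and graded products of braided $C_2$-crossed categories are again such. If $q$ is nondegenerate, let $\cA$ be $\mathcal{T}$ or its graded product with a pointed modular category of rank $2$. Otherwise let $\cA$ be the graded product of $\mathcal{T}$ with $k$ copies of an Ising category, $1\leq k\leq8$. In all cases $\cA$ has one odd simple object, and $\cA_0$ is pointed with reduction $\cC(V,q)$.

Let $\cC=\cA^{C_2}$, and let $b\in\cC$ be the sign representation. The centralizer of $b$ is $\cD=\cA_0^{C_2}$. There are exactly two simple objects $\rho$ and $b\rho$ outside $\cD$, and their twists are opposite. So the reduction $\cM$ of $\cC$ forms a metaplectic pair with the image of $b$. The symmetric center of $\cD$ is $\langle b\rangle\vee\cC'$, with maximal Tannakian subcategory $\langle b\rangle\vee\cE$. De-equivariantizing $\cD$ by $\cE$ and $\langle b\rangle$ in either order shows that $\cM_0$ is the reduction of $\cA_0$.

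Finally, $\theta_\rho^2$ is multiplicative under graded products. The rank $2$ factor contributes $-1$, and each Ising factor contributes the same primitive $8$th root of unity. So we have constructed $2$, respectively $8$, distinct pairs.
\end{proof}

\section{Classification in corank $2$}

\subsection{Arbitrary subcategories}

\begin{theorem}\label{thm:main}
A reduced category $\cM$ is the reduction of a premodular category with a fusion subcategory of corank $2$ if and only if it is one of the following:
\begin{enumerate}
\item a product $\cR\boxtimes\cL$ with $\cR,\cL\in\mathfrak{L}$ and $\mathrm{rank}(\cR)\leq2$;
\item $\cC(C_5,q)$, $\cC(C_3,q)^{\boxtimes2}$, $\cC(A_1,7,q)_\ad$ or $\cC(A_1,8,q)_\ad$;
\item a category of metaplectic type.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with existence. In (1), Example \ref{ex:one} gives $\cD_1\subset\cC_1$ of corank $1$ with reduction $\cL$. Take $\cR\boxtimes\cD_1\subset\cR\boxtimes\cC_1$, replacing $\cR$ by $\Rep(C_2)$ if $\cR=\Vect$. In (2), the last two categories have symmetric centers of corank $2$. For the first two, equivariantize by a cyclic group of isometries of order $2$, respectively $4$, acting freely on the nonzero elements. These groups act on the categories because a quadratic form on a group of odd order comes from a canonical bicharacter. Proposition \ref{prop:count} covers (3).

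Conversely, let $\cD\subset\cC$ have corank $2$. If $\cE\not\subset\cD$, then $\cM\in\mathfrak{L}$ by Lemma \ref{lem:orbits} and Proposition \ref{prop:two}. So assume $\cE\subset\cD$ and let $\cN=\cD_G$. We use Lemma \ref{lem:orbits}(2) without further mention and argue by the symmetric center $\cB=\cN\cap\cN'$ of $\cN$.

\medskip\noindent\textbf{$\cB$ contains a nontrivial Tannakian subcategory.} The maximal Tannakian subcategory $\cB_0=\Rep(A)$ of $\cB$ is $G$-stable. Lemma \ref{lem:flux}, applied to $\cB_0^G$, shows that $A$ has exponent $2$. Hence $\cB_0$ contains a boson $b$. Choose a simple $X$ not centralizing $b$. By (\ref{eq:t}), $X$ and $bX$ lie in different orbits, and these must be the two orbits outside $\cN$. Thus $\cN=\cB_0'$, and all simple objects outside $\cN$ have the same Frobenius-Perron dimension. Decomposing $Y\otimes X$ for $Y\in\cN$ shows that $\cN$ is integral. So $\FP(\cM)=|A|\FP(\cN)$ is an integer. The canonical twists outside $\cN$ are $\pm\theta_X$, and therefore $(\cM,b)$ is a metaplectic pair.

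\medskip\noindent\textbf{$\cB$ is trivial.} Here $\cM=\cN\boxtimes\cN'$. If $\cN=\Vect$, then $\cM$ has two or three orbits, and it is nondegenerate when it has three. Propositions \ref{prop:two} and \ref{prop:three} apply. If $\cN\neq\Vect$, then each of $\cN$ and $\cN'$ must have exactly one nontrivial orbit, of sizes $m$ and $m'$ say. The orbits outside $\cN$ have sizes $m'$ and $mm'$, so $m$ is a square. Proposition \ref{prop:two} gives $m=1$ and $\cN'\in\mathfrak{L}$, so (1) holds.

\medskip\noindent\textbf{$\cB$ is generated by a transparent fermion $f$.} Since $\cN''=\cN\neq\cM$, there is a nontransparent simple $Y\in\cN'$, and $Y\notin\cN$. The two orbits outside $\cN$ are those of $Y$ and $fY$, so every simple object lies in $\cN$ or $\cN'$. If some $X\in\cO(\cN)$ were outside $\cN'$, a simple summand of $X\otimes Y$ would lie in neither. So $\cN=\cB$ and there are four orbits. Proposition \ref{prop:four} applies, and each $\cP_n$ with $n\geq1$ is of metaplectic type.

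\medskip\noindent\textbf{$\cB$ is generated by a nontransparent fermion $\psi$.} Write $\cM=\cM_+\oplus\cM_-$, where $\cM_+\supset\cN$ is the centralizer of $\psi$. If $\cM$ had a transparent fermion $f$, then $f$, $f\psi$ and $\cM_-$ would give at least three orbits outside $\cN$. So $\cM$ is nondegenerate and $\cM_+$ is slightly degenerate.

We have $s_{\psi X,Y}=\pm s_{X,Y}$ for $Y\in\cM_\pm$. Hence $s$ restricts to a $G$-equivariant isomorphism
\begin{equation}\label{eq:sectors}
\mathrm{span}\{X-\psi X:X\in\cO(\cM_+)\}\cong\mathrm{span}\{Y+\psi Y:Y\in\cO(\cM_-)\}.
\end{equation}
Let $2r$ be the number of $G$-orbits in $\cM_+$. Taking invariants in (\ref{eq:sectors}) shows that $G\times\langle\psi\rangle$ has $r$ orbits in $\cM_-$, so $r\leq2$. If $r=1$, then $\cM_+=\langle\psi\rangle$ and $\cM$ is some $\cS_k$. Let $r=2$. Then $\cM_-$ consists of two $\psi$-stable $G$-orbits whose sizes have square product, and Proposition \ref{prop:four} applies to $\cM_+$.

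Suppose $\cM_+=\langle\psi\rangle\boxtimes\cM_1$. Then $\cM\simeq\cM_1\boxtimes\cS_k$, and $t$ is constant on the simple objects of $\cS_k$ not centralizing $\psi$. If $\cM_1$ is $\cC(C_3,q)$ or $\cZ(\Vect_{C_2})^{\boxtimes n}$, then $t$ takes two values on $\cO(\cM_-)$, which separate the two orbits. Their sizes are in the ratio $1:2$ or $(2^n+1):(2^n-1)$. Neither $2$ nor $4^n-1$ is a square. So $\cM_1$ has rank $2$ and (1) holds.

It remains to exclude $\cM_+\simeq\cC(A_1,8,q)_\ad$, with $X^2=\one+X+\psi X$. Both sides of (\ref{eq:sectors}) have dimension $2$, so the two orbits in $\cM_-$ are $\{Y_i,\psi Y_i\}$ for $i=1,2$. By the square condition they have the same size $m\in\{1,2\}$. So $X$ acts on the two orbit sums by a symmetric nonnegative integer matrix with characteristic polynomial $x^2-2x-1$. Up to renumbering, this matrix is $\left(\begin{smallmatrix}0&1\\1&2\end{smallmatrix}\right)$, and $\FP(Y_2)=\FP(X)\FP(Y_1)$. Since $\cM_+$ and $\cM_-$ have equal dimension, $\FP(Y_1)^2=2/m$. Then $\psi$ and $Y_1$ generate a subcategory of dimension $4$, which is nondegenerate because they do not centralize one another. It splits off from $\cM$, so $\langle\psi\rangle$ splits off from $\cM_+$. This contradicts the fusion rule for $X$.
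\end{proof}

\subsection{Almost symmetric braidings}

\begin{theorem}\label{thm:center}
The reductions of premodular categories $\cC$ with exactly two nontransparent simple objects are precisely the following.
\begin{enumerate}
\item If $\cC'$ is Tannakian: the modular categories of ranks $2$ and $3$, $\cS_8$, $\cC(C_5,q)$ and $\cC(C_3,q)^{\boxtimes2}$. These form $26$ braided equivalence classes.
\item If $\cC'$ is not Tannakian: $\sVec\boxtimes\cM_1$ with $\cM_1$ modular of rank $2$ or equal to $\cC(C_3,q)$, the categories $\cC(A_1,8,q)_\ad$, and $\cP_n$ for every $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:orbits} with $\cD=\cC'$, so that $\cN=\cM'$. In (1) there are two or three orbits, and in (2) there are four. Propositions \ref{prop:two}, \ref{prop:three} and \ref{prop:four} give the lists. The count in (1) is $6+16+1+2+1$.

For existence, let $\cC_1$ be a modular category of rank $2$, or $\cC(C_3,q)^{C_2}$, or the equivariantization of $\cS_8$ by a cyclic permutation of its fermions. Then $\cC_1$ has one nontransparent simple object, so $\Rep(C_2)\boxtimes\cC_1$ and $\sVec\boxtimes\cC_1$ have two. Modular categories of rank $3$ are their own reductions. The examples given for Theorem \ref{thm:main}(2) have two nontransparent simple objects. The $\cP_n$ are treated in Proposition \ref{prop:family} below.
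\end{proof}

\subsection{An infinite family}

A free orbit carries exactly one simple object of an equivariantization. We realize $\cP_n$ by enlarging a linear action until its orbits become free, without increasing their number. All vector spaces and modules here are finite and over $\F_2$. The first lemma is a form of Higman's linearization trick \cite{Hig}.

\begin{lemma}\label{lem:linear}
Let $L,X,Y$ be modules for a finite group $G$, with $Y$ free. Let $A_x:X\to Y$, for $x\in L\setminus\{0\}$, be linear maps with $A_{gx}=gA_xg^{-1}$. Then there are a free module $Z$ and linear maps
\[P_x:X\to Z,\qquad D_x:Z\to Z,\qquad R_x:Z\to Y,\]
depending linearly and $G$-equivariantly on $x\in L$, such that $D_x$ is invertible and $R_xD_x^{-1}P_x=A_x$ for all $x\neq0$.
\end{lemma}

\begin{proof}
First let $G$ be trivial. The families with such a presentation are closed under sums and under composition with constant maps, so we may take $X=Y=\F_2$. Identify $L$ with a finite field. Every function $L\setminus\{0\}\to\F_2$ is a sum of functions $\mathrm{Tr}(cx^j)$ with $j\geq1$. For one such function take $Z=L^j$, let $J$ be the nilpotent shift $e_i\mapsto e_{i+1}$, and put
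\[P_x(1)=xe_1,\qquad D_x=xI+x^2J,\qquad R_x(z)=\mathrm{Tr}(cxz_j).\]
These are $\F_2$-linear in $x$. As $D_x^{-1}=\sum_{i\geq0}x^{i-1}J^i$, we get $R_xD_x^{-1}P_x=\mathrm{Tr}(cx^j)$.

In general write $Y=\mathrm{Map}(G,Y_0)$ with $(gy)(h)=y(hg)$. Apply the first case to $A^0_x(v)=A_x(v)(1)$, obtaining $Z_0,P^0,D^0,R^0$. Put $Z=\mathrm{Map}(G,Z_0)$ and
\[(P_xv)(h)=P^0_{hx}(hv),\quad(D_xz)(h)=D^0_{hx}z(h),\quad(R_xz)(h)=R^0_{hx}z(h).\]
These families are equivariant, and $(R_xD_x^{-1}P_xv)(h)=A^0_{hx}(hv)=A_x(v)(h)$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $L,X,Y$ be $G$-modules with $Y$ free, and let $G_1$ be an extension of $G$ by $X$. Let $\Omega\subset L\setminus\{0\}$ be $G$-stable. Assume for each $x\in\Omega$ that
\begin{enumerate}
\item $G_x$ is a $2$-group, and no involution of $G_x$ lifts to an involution of $G_1$;
\item $X$ embeds in $Y$ as a $G_x$-submodule of index $|G_x|$.
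\end{enumerate}
Then there are a finite group $H$ surjecting onto $G_1$ and a surjection of $H$-modules $\pi:\tilde L\to L$, such that the preimage of each $G$-orbit in $\Omega$ is a single free $H$-orbit.
\end{lemma}

\begin{proof}
Choose embeddings $A_x$ as in (2) at orbit representatives and extend them equivariantly. Put $A_x=0$ for $x\notin\Omega$. Lemma \ref{lem:linear} gives a $G$-map
\[\Phi:X\oplus Z\to\Hom(L,Y\oplus Z),\qquad\Phi(v,z)(x)=(R_xz,\;P_xv+D_xz).\]
For $x\in\Omega$ the map $(v,z)\mapsto\Phi(v,z)(x)$ is injective, since an element of its kernel has $z=D_x^{-1}P_xv$ and $A_xv=0$.

Let $H=Z\rtimes G_1$, an extension of $G$ by $X\oplus Z$. The module $\Hom(L,Y\oplus Z)$ is free, so its second cohomology vanishes. Hence $\Phi$ extends to a homomorphism $H\to\Hom(L,Y\oplus Z)\rtimes G$ over $G$. The target acts linearly on $\tilde L=L\oplus(Y\oplus Z)$, with $\phi\in\Hom(L,Y\oplus Z)$ acting by $(x,w)\mapsto(x,w+\phi(x))$. Let $\pi$ be the projection to $L$.

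The stabilizer in $H$ of a point over $x\in\Omega$ meets $X\oplus Z$ trivially, so it embeds in $G_x$. By (1) it is a $2$-group without involutions, and so is trivial. The preimage of $G_x$ in $H$ has order $|G_x||X||Z|=|Y||Z|$. It therefore acts transitively on $\pi^{-1}(x)$.
\end{proof}

\begin{proposition}\label{prop:family}
For every $n\geq1$ there is an integral braided fusion category with exactly two nontransparent simple objects whose reduction is $\cP_n$.
\end{proposition}

\begin{proof}
Let $r=2^n$ and $G=\SL(2,\F_r)$. On $\F_r^2$ put $\omega(v,w)=\mathrm{Tr}\det(v,w)\in\F_2$. Make $L=\F_r^2\times\F_2$ an $\F_2$-space by
\[(v,\alpha)+(w,\beta)=(v+w,\;\alpha+\beta+\omega(v,w)).\]
Then $q(v,\alpha)=(-1)^\alpha$ is a quadratic form whose radical is generated by the fermion $f=(0,1)$, so $\cC(L,q)\simeq\cP_n$. The group $G$ acts by isometries through the first coordinate. It has two orbits on $\Omega=L\setminus\{0,f\}$, and the stabilizers are the conjugates of the upper unipotent subgroup $U\cong\F_2^n$.

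\emph{Making the orbits free.} Let $B=U\rtimes T$ be the upper triangular subgroup, acting on $U$ by conjugation, and let $F$ be the coinduced $G$-module. By Shapiro's lemma the cocycle $ut\mapsto u$ defines $\xi\in H^1(G,F)$. Restricting $\xi$ to $U$ and projecting $F\to U$ gives the identity in $\Hom(U,U)$. Every involution of $G$ is conjugate into $U$, so $\xi$ is nonzero on every subgroup of order $2$.

Choose an exact sequence $0\to X_0\to Y\to F\to0$ with $Y$ free. The image of $\xi$ in $H^2(G,X_0)$ is again nonzero on every subgroup of order $2$. Let $\mathrm{St}$ be the module of functions $\mathbb{P}^1(\F_r)\to\F_2$ with sum zero, and put $X=X_0\oplus\mathrm{St}^{n}$. Our class defines an extension $G_1$ of $G$ by $X$ satisfying Lemma \ref{lem:free}(1).

The group $U$ fixes one point of $\mathbb{P}^1(\F_r)$ and acts regularly on the rest. So, over $U$, the module $\mathrm{St}$ is free of rank $1$ and $F\cong U\oplus\mathrm{St}^n$. Hence $Y\cong Y_1\oplus\mathrm{St}^n$ over $U$, where $Y_1$ is the preimage of the summand $U$. As $X_0$ has index $|U|$ in $Y_1$, condition (2) holds. Lemma \ref{lem:free} gives a group $H_1$ and a module $L_1\to L$ in which the preimage $\Omega_1$ of $\Omega$ consists of two free orbits.

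\emph{Lifting the action to the category.} The obstruction to lifting the action of $H_1$ on $(L,q)$ to an action on $\cP_n$ is a class $o\in H^3(H_1,L^*)$, where $L^*=\Hom(L,\mathbb{C}^\times)$ is the group of tensor automorphisms of the identity functor. Embed $L^*$ in a free $H_1$-module $I$. Then $o$ is the image of a class in $H^2(H_1,I/L^*)$. Add trivial summands to $I/L^*$ to get a module $X'$ whose dimension is divisible by $|H_1|$. The class defines an extension of $H_1$ by $X'$, and it vanishes upon inflation to that extension. So does $o$.

Since the stabilizers on $\Omega_1$ are trivial, Lemma \ref{lem:free} applies to this extension and a free module of dimension $\dim X'$. We obtain a group $H$ acting on $\cP_n$, and a surjection $\pi:\tilde L\to L$ such that $\pi^{-1}(\Omega)$ consists of two free $H$-orbits.

\emph{The category.} Give $\Vect_{\tilde L}$ the trivial braiding. Let $\tilde\cP\subset\cP_n\boxtimes\Vect_{\tilde L}$ be the $H$-stable subcategory with simple objects $\pi(y)\boxtimes y$, and put $\cC=\tilde\cP^H$. The nontransparent simple objects of $\cC$ are those over $\pi^{-1}(\Omega)$, so there are exactly two. The maximal Tannakian subcategory of $\cC'$ is $(\Vect_{\ker\pi})^H$. De-equivariantizing by $\Rep(H)$ and then by $\Vect_{\ker\pi}$ gives $\cC(L,q)\simeq\cP_n$.
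\end{proof}

\section{Higher corank}

In Proposition \ref{prop:family} the index $\FP(\cC)/\FP(\cC')$ is $4^n$, so the corank does not bound the index. It does bound the primes dividing it.

\begin{theorem}\label{thm:primes}
Let $\cC$ be a pseudounitary braided fusion category and let $\cD\supset\cC'$ have corank $k\geq1$. Every prime $p$ dividing the norm of $\FP(\cC)/\FP(\cD)$ satisfies $p\leq2k+3$. Equality occurs whenever $2k+3$ is prime.
\end{theorem}

\begin{proof}
We may assume $p$ is odd. Use the spherical structure with positive dimensions. By (\ref{eq:cent}) the symmetric center of $\cD'$ is $\cD\cap\cD'$. Let $\Rep(\Gamma)$ be its maximal Tannakian subcategory, let $A=\ker(\Gamma\to G)$, and let $\cK$ be the reduction of $\cD'$. The index equals $\FP(\cD')/\FP(\cC')$, which is $|A|\FP(\cK)$ or half of this. By Lemma \ref{lem:flux} with $z=1$, the primes dividing $|A|$ are at most $k$. So assume $p$ divides the norm of $\FP(\cK)$. Nontransparent simple objects of $\cK$ come from simple objects outside $\cD$. Hence $\theta^2$ takes at most $k+1$ values on $\cO(\cK)$.

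Let $\hat\cK=\cK$ if $\cK$ is modular. Otherwise let $\hat\cK$ be a minimal nondegenerate extension, which exists by \cite{JFR} and is pseudounitary. The normalized modular data of $\hat\cK$ define a representation of some $\SL(2,\Z/N)$ \cite{DLN}, and we may take $N$ even. Write this group as $\Pi\times\Pi'$, where $\Pi=\SL(2,\Z/p^m)$ is the factor at $p$. Let $T_p\in\Pi$ be the component of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. It acts nontrivially by the Cauchy theorem.

We claim that $\Pi$ preserves the span $E$ of $\cO(\cK)$, and that $T_p$ is nontrivial on $E$. Only the case of a fermion $\psi\in\cK'$ needs proof. Let $E_\pm$ be spanned by the $X\pm\psi X$ with $X\in\cO(\cK)$, and $E_0$ by the $Y+\psi Y$ with $Y\notin\cK$. Then $S$ exchanges $E_-$ and $E_0$ and preserves $E_+$, while $T$ exchanges $E_+$ and $E_-$ and preserves $E_0$. So these three spaces are permuted transitively through $\SL(2,\Z/2)$, a quotient of $\Pi'$. They are therefore isomorphic $\Pi$-modules. Every eigenvalue of $T$ occurs in their sum, and $E=E_+\oplus E_-$. This proves the claim.

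The element $T_p$ is conjugate in $\Pi$ to $T_p^{u^2}$ for each unit $u$. So it has at least $(p-1)/2$ distinct eigenvalues on $E$. Its eigenvalue at $X$ is determined by $\theta_X^2$, so $(p-1)/2\leq k+1$.

If $p=2k+3$ is prime, take $\cD=\Vect$ in a pseudounitary $\cC(A_1,p,q)_\ad$. This category is modular of rank $k+1$, and its $T$-matrix has order $p$.
\end{proof}

\begin{note}
Two questions remain open here. We do not know whether the finiteness in Theorem \ref{thm:center}(1) persists for Tannakian centers of corank $3$ or more. And while a spherical structure is automatic in corank $1$ \cite[Section 4.1]{DS}, we have assumed one in corank $2$.
\end{note}

\end{document}
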